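\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[The Hopf--Inoue alternative]{THE HOPF--INOUE ALTERNATIVE IN ARBITRARY DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact complex manifolds of dimension $n$ carrying a closed semipositive $(1,1)$-form $\omega$ of constant rank $n-1$. Such a manifold is K\"ahler unless $\omega^{n-1}$ is exact. When it is not K\"ahler, the kernel of $\omega$ is a holomorphic foliation, locally generated by holomorphic Killing fields. Either this foliation has a nonzero Euler class, as on a diagonal Hopf surface, or an abelian covering carries an automorphic positive transversely harmonic function, as for an Inoue surface.
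\end{abstract}

\maketitle

Let $X$ be a compact connected complex manifold of dimension $n\ge2$, and let $\omega$ be a smooth closed semipositive $(1,1)$-form of rank $n-1$ at every point. The kernel of $\omega$ is tangent to a smooth foliation $\F$ by complex curves, which we do not assume to be holomorphic. We write $dd^c=i\partial\db$. Our result is the following.

\begin{theorem}\label{main}
The manifold $X$ is K\"ahler if and only if $\omega^{n-1}$ is not exact.

Suppose that $X$ is not K\"ahler. Then $\F$ is holomorphic and its leaves are uniformised by $\C$. The real plane bundle $T_\F$ has a flat connection $\nabla$ whose local parallel sections are commuting holomorphic vector fields, Killing for some Hermitian metric on $X$. There is a complex linear projection $\eta:TX\to T_\F$ such that $e=d^\nabla\eta$ is basic. Finally, exactly one of the following holds.
\begin{enumerate}
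\item[(H)] The holonomy of $\nabla$ preserves an area form, and $e$ is not the differential of a basic $T_\F$-valued $1$-form.
\item[(I)] On an abelian covering of $X$ there is a nonconstant smooth positive function $F$, constant on the leaves, such that
$$dd^cF\wedge\omega^{n-2}=0,\qquad F\circ\sigma=\lambda(\sigma)F$$
for every covering transformation $\sigma$, where $\lambda(\sigma)\in{\mathbb R}^+$.
\end{enumerate}
\end{theorem}

Here a $T_\F$-valued form is {\it basic} if its components in a parallel frame are pulled back from the local space of leaves.

Case (H) contains the Vaisman manifolds, among them the diagonal Hopf manifolds. It also contains the non-K\"ahler principal elliptic bundles over K\"ahler manifolds, such as those of Calabi--Eckmann and of Iwasawa. Case (I) contains the Inoue surfaces and the Oeljeklaus--Toma quotients of ${\mathbb H}^{n-1}\times\C$ \cite{O-T}.

The {\it K\"ahler rank} of a compact complex manifold is the largest rank attained by a closed semipositive $(1,1)$-form. It was introduced for surfaces by Harvey and Lawson \cite{H-L}, in a slightly different form, and in general by Chiose \cite{Chi}. Chiose and Toma \cite{C-T} and Brunella \cite{Bru} showed that a surface of K\"ahler rank one is elliptic, or has a Hopf or an Inoue surface as minimal model. The last case is recognised in \cite{Bru} by an automorphic positive pluriharmonic function, and condition (I) is the $n$-dimensional form of that property. Now that proofs of the global spherical shell conjecture have been announced \cite{OAI} \cite{VII}, it is natural to ask how much of this picture survives beyond surfaces.

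Earlier results in this direction start from a fibration or from a group action. The first assertion of Theorem \ref{main} goes back to Blanchard \cite{Bla} for principal elliptic bundles, and to Miyaoka \cite{Miy} for elliptic surfaces. Harvey and Lawson \cite{H-L} gave a criterion of the same kind for holomorphic submersions in curves over a K\"ahler base. Transversely K\"ahler foliations defined by a group action are studied in \cite{I-K}. In Theorem \ref{main} the holomorphic foliation and the local action are part of the conclusion.

The proof has three steps. A Monge--Amp\`ere equation, tested against the diffusion along the leaves, shows that $\F$ is holomorphic. We then find a flat metric on the leaves and a horizontal distribution adapted to it. Along the leaves these are problems with small divisors, and we solve them by using ellipticity in the transverse directions. Transverse Hodge theory gives the alternative. The theorem has the following consequences.

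\begin{corollary}\label{cor}
Suppose that $X$ is not K\"ahler.
\begin{enumerate}
\item[(1)] Every closed positive $(1,1)$-current $S$ satisfies $S\wedge\omega^{n-1}=0$. Hence $X$ has K\"ahler rank $n-1$, and $\F$ does not depend on $\omega$.
\item[(2)] $X$ is not bimeromorphic to a K\"ahler manifold, and no symplectic form tames its complex structure.
\item[(3)] All the Chern numbers of $X$ vanish.
\item[(4)] If $\pi_1(X)$ is finite, then on the universal covering $\F$ is generated by a nowhere vanishing holomorphic vector field, whose complex flow lies in a compact torus of automorphisms.
\end{enumerate}
\end{corollary}

The theorem has two limits. Unlike \cite{C-T} and \cite{Bru} in dimension two, we do not allow the rank of $\omega$ to drop. And it describes the structure of $X$ without listing the manifolds of each type.

\section{Preliminaries on the null foliation}

Put $L=T_\F$ and $N=TX/L$. Choose a smooth complex complement $H$ to $L$, and a semipositive $(1,1)$-form $\beta$ with kernel $H$. Then $\beta^2=0$, and $\omega+\beta$ is a Hermitian metric. We normalise $dV=\omega^{n-1}\wedge\beta$ to have mass $1$, and define
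$$\gamma\wedge\omega^{n-1}=(\tr\gamma)\,dV,\qquad \Delta u=\tr(dd^cu).$$
Thus $\tr\gamma$ is the ratio of $\gamma$ to $\beta$ on $L$, and $\Delta$ is a constant multiple of the Laplacian of the leaves. The letters $c,C$ denote positive constants which may change from line to line.

A measure on $X$ is {\it harmonic} if it annihilates the image of $\Delta$. We use the following facts \cite{Gar} \cite{Ca2}. The leafwise heat semigroup $e^{s\Delta}$ acts on continuous functions and preserves every harmonic measure. The support of a harmonic measure is a union of leaves. Since $\omega^{n-1}$ is an invariant transverse measure, $dV$ is harmonic and $e^{s\Delta}$ is symmetric with respect to it.

\begin{lemma}\label{hb}
If $X$ is not K\"ahler, there is a probability measure $m$ such that $\int\tr\gamma\,dm=0$ for every closed real $(1,1)$-form $\gamma$. In particular $m$ is harmonic.
\end{lemma}

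\begin{proof}
This is the duality argument of \cite{H-L}. If $\gamma$ is closed and $\tr\gamma>0$, then $\Lambda\omega+\gamma$ is a K\"ahler form for large $\Lambda$. So the space of functions $\tr\gamma$ misses the open cone of positive continuous functions, and the Hahn--Banach theorem applies.
\end{proof}

Take holomorphic coordinates $(t_1,\dots,t_{n-1},z)$ in which a given plaque is $\{t=0\}$. Then $L$ is spanned by $\partial_z+\sum a_j\partial_{t_j}$, with $a_j=0$ on the plaque. Along the plaque, the derivatives $\partial a_j/\partial\bar t_l$ are the components of a tensor $\tau$, the {\it twist}. The foliation is holomorphic if and only if $\tau\equiv0$. If $\tau$ vanishes on one leaf, the linear holonomy along that leaf is complex linear. It preserves $\omega$, so it is isometric.

Let $\rho$ be the closed $(1,1)$-form obtained by applying $dd^c$ to the logarithm of the density of $dV$ in holomorphic coordinates. Let $k=-\Delta\log\beta_{z\bar z}$, computed on each leaf; it is a positive multiple of the Gaussian curvature. The next formula is due to Bedford and Burns \cite{B-B}.

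\begin{lemma}\label{twist}
On each leaf, $dd^c\log\det(\omega_{j\bar l})=|\tau|^2\beta$, where $j,l$ run over the transverse indices. Consequently $\tr\rho=|\tau|^2-k$.
\end{lemma}

\begin{proof}
We have $\omega_{z\bar l}=-\sum a_j\omega_{j\bar l}$ and $\omega_{z\bar z}=\sum a_j\bar a_l\omega_{j\bar l}$. Suppose that $(\omega_{j\bar l})$ is the identity at the point of the plaque under consideration. Since $\omega$ is closed, at this point
$$\partial_z\omega_{j\bar l}=\partial_j\omega_{z\bar l}=-\partial_ja_l,$$
$$\sum_j\partial_z\partial_{\bar z}\omega_{j\bar j}=\sum_j\partial_j\partial_{\bar j}\omega_{z\bar z}=\sum_{j,l}\big(|\partial_ja_l|^2+|\partial_{\bar j}a_l|^2\big).$$
Hence $\partial_z\partial_{\bar z}\log\det(\omega_{j\bar l})=\sum|\partial_{\bar j}a_l|^2$. On the plaque, the density of $dV$ is a constant times $\beta_{z\bar z}\det(\omega_{j\bar l})$.
\end{proof}

\begin{lemma}\label{sphere}
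If some leaf is a sphere, then $X$ is K\"ahler.
\end{lemma}

\begin{proof}
On a spherical leaf the holonomy trivialises the symplectic bundle $N$. So $\det N$ has degree zero, and $\tau=0$ on the leaf by Lemma \ref{twist}. The union $U$ of the spherical leaves is open, by Reeb stability.

Take a smooth path $x_s$, $s\in[0,1]$, with $x_s\in U$ for $s<1$. Moving the leaf of $x_0$ in the direction of $H$ gives parametrisations $f_s:{\mathbb S}^2\to X$ of the leaves of $x_s$, for $s<1$. The velocity has constant length on each leaf, so it is bounded. The variation of the metric of a leaf is a tensor applied to this velocity. Hence the $f_s$ are uniformly bi-Lipschitz onto their leaves, and converge uniformly as $s\to1$. In foliated charts we see that the limit is a local homeomorphism into the leaf of $x_1$. This leaf is therefore a sphere, and we conclude that $U=X$.

So $\F$ is a smooth sphere bundle, and $\tr\rho=-k$ has negative mean on each fibre. Solving a Laplace equation on the fibres, we find a smooth $u$ with $\tr(dd^cu-\rho)>0$. As in Lemma \ref{hb}, $X$ is K\"ahler.
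\end{proof}

{\it From now on $X$ is not K\"ahler.} We fix $m$ as in Lemma \ref{hb}, with support $Z$. A theorem of Ghys \cite{Gh1} says that, for an oriented foliation by surfaces of a compact manifold with no spherical leaf, the integral of the curvature against any harmonic measure is nonpositive. Since $\int\tr\rho\,dm=0$, Lemma \ref{twist} gives
\begin{equation}\label{tauZ}
\tau=0\quad\text{on }Z.
\end{equation}

\section{The transverse structure}

We want to propagate (\ref{tauZ}) from $Z$ to the whole of $X$. The first lemma uses the Monge--Amp\`ere method of Chiose \cite{Chi}, with the sharp constant found by Popovici \cite{Pop}. No K\"ahler metric is needed, because the form $\beta$ which we add to gain positivity has square zero.

\begin{lemma}\label{ma}
Let $\gamma$ be a closed real $(1,1)$-form with $\int\tr\gamma\,dV>0$. There are $c,C>0$ with the following property. Let $f\ge0$ be continuous with $\int f\,dV=1$, and put $\ell=\log(2+\sup f)$. Then there is a smooth real function $u$ such that
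$$\osc u\le C\ell,\qquad\int(\tr\gamma+\Delta u)f\,dV\ge c\,\ell^{1-n}.$$
\end{lemma}

\begin{proof}
For large $\Lambda$, the closed form $\theta=\Lambda\omega+\gamma$ is positive on $H$ and $v=\int\theta^n>0$. Choose $\Lambda'>0$ so that $\chi=\theta+\Lambda'\beta$ is a Hermitian metric.

Suppose first that $f$ is smooth and positive. By the theorem of Tosatti and Weinkove \cite{T-W}, there are a smooth $u$ and a constant $\lambda>0$ with
$$\chi_u=\chi+dd^cu>0,\qquad\chi_u^n=\lambda f\,dV,\qquad\sup u=0.$$
Write $n\chi_u^{n-1}\wedge\beta=\mu\,dV$ and $I=\int\mu\,dV$. Since $\beta^2=0$, Stokes' formula gives
$$v=\int(\chi_u-\Lambda'\beta)^n=\lambda-\Lambda'I.$$
At a point write $\beta=i\xi\wedge\bar\xi$, and take $w\in L$ with $\xi(w)=1$. The inequality $|\xi|_{\chi_u}|w|_{\chi_u}\ge1$ reads $\mu\tr\chi_u\ge\lambda f$. By the Cauchy--Schwarz inequality, $\lambda\le I\int f\tr\chi_u\,dV$. As $\tr\chi_u=\tr\gamma+\Delta u+\Lambda'$, we get
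\begin{equation}\label{gain}
\int(\tr\gamma+\Delta u)f\,dV\ge\frac\lambda I-\Lambda'=\frac vI.
\end{equation}
The Chern--Levine--Nirenberg inequality gives $I\le C(1+\osc u)^{n-1}$, and so the same bound holds for $\lambda$.

To estimate $\osc u$ we follow B\l ocki \cite{Blo}. Take a coordinate unit ball, of uniform size, centred at a minimum of $u$. Put $u'=u+\varepsilon|\zeta|^2$, with $\varepsilon$ fixed and $\varepsilon\,dd^c|\zeta|^2\le\chi$. Let $\Gamma$ be the set where $u'$ has a lower supporting plane of slope less than $\varepsilon/2$. By Alexandrov's maximum principle, $\int_\Gamma\det D^2u'\ge c$. On $\Gamma$ we have $u\le\inf u+\varepsilon$ and
$$\det D^2u'\le C(\det u'_{j\bar l})^2\le C(\lambda\sup f)^2.$$
So $\Gamma$ has volume at least $c(\lambda\sup f)^{-2}$. By the uniform exponential integrability of normalised $\chi$-plurisubharmonic functions, its volume is at most $Ce^{-c\osc u}$. Therefore
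$$\osc u\le C\ell+C\log(1+\osc u).$$
This gives $\osc u\le C\ell$, and (\ref{gain}) completes the proof in the smooth case.

We have $\Delta u\ge-\tr\chi$ and $\int\Delta u\,dV=0$, so $\|\Delta u\|_{L^1}\le C$ independently of $f$. For continuous $f$ we may therefore use the function $u$ attached to a sufficiently close smooth positive density.
\end{proof}

For $T\ge1$ consider the resolvent
$$R_T=(1-T\Delta)^{-1}=\int_0^\infty e^{-s}e^{sT\Delta}\,ds.$$
Because the holonomy is infinitesimally isometric along $Z$, nearby leaves follow $Z$ for a long time. This gives the next estimate.

\begin{lemma}\label{stable}
Let $\phi$ be a smooth function on $X$ and $g=R_T\phi$. For large $T$,
$$|g(x)-g(y)|\le C/T\qquad\text{whenever }y\in Z\text{ and }\operatorname{dist}(x,y)\le T^{-3},$$
with $C$ independent of $T,x,y$.
\end{lemma}

\begin{proof}
We have $|g|\le\sup|\phi|$ and $\Delta g=(g-\phi)/T$. By Schauder estimates, the leafwise derivatives of $g$ up to order two are bounded independently of $T$.

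Let $\LL$ be the leaf of $y$. Pull back $\F$ by the exponential map to a uniform neighbourhood of the zero section of $H|_\LL$. Its leaves are locally graphs of sections $v$ satisfying an equation $\nabla^0v=O(|v|^2)$. Here $\nabla^0$ is the linear holonomy connection, and the right hand side is a smooth function of $v$ with uniform bounds. By (\ref{tauZ}), $\nabla^0$ is a metric connection. Thus $|d|v||\le C|v|^2$ along the leaves.

Write $x=\exp v_0$, where $|v_0|\le CT^{-3}$ and the foot of $v_0$ is at distance $O(T^{-3})$ from $y$ in $\LL$. Let $\Sigma$ be the leaf through $v_0$, with the metric induced by the projection $\pi:\Sigma\to\LL$. Along any path of length at most $T^2$ from $v_0$ we have $|v|\le2|v_0|$. So the closed ball $B\subset\Sigma$ of radius $T^2$ around $v_0$ is compact. On $B$, the section $v$ and its first two derivatives are $O(T^{-3})$.

It follows that the coefficients of the two operators on $B$ obtained by pulling back $\Delta$ by $\pi$ and by $\exp$ differ by $O(T^{-3})$. The function $w=g\circ\exp-g\circ\pi$ therefore satisfies
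$$|w|\le C,\qquad|(1-T\Delta)w|\le CT^{-2}.$$
Put $\psi=(1+\operatorname{dist}(v_0,\cdot)^2)^{1/2}$. The curvature of $\Sigma$ is bounded, so $\Delta\psi\le C_0$ in the barrier sense, and $(1-T\Delta)(\psi+C_0T)\ge1$. Also $\psi\ge T^2$ on $\partial B$. The maximum principle gives $|w|\le CT^{-2}(\psi+C_0T)$ on $B$. At $v_0$ this is $O(1/T)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{holo}
Every closed real $(1,1)$-form $\gamma$ satisfies $\int\gamma\wedge\omega^{n-1}=0$. The foliation $\F$ is holomorphic, and $\int k\,dV=0$.
\end{proposition}

\begin{proof}
Suppose that $\int\tr\gamma\,dV>0$. Smooth the measure $m$ with a kernel supported at distance at most $T^{-3}$ from the diagonal. This gives a continuous probability density $f_0\le CT^{6n}$. Then $f=R_Tf_0$ is a continuous probability density with the same bound. Let $u$ be given by Lemma \ref{ma}; here $\ell\le C\log T$.

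By the symmetry of $R_T$, Lemma \ref{stable} and the invariance of $m$,
$$\int f\tr\gamma\,dV=\int f_0\,R_T(\tr\gamma)\,dV=\int R_T(\tr\gamma)\,dm+O(1/T)=O(1/T).$$
Moreover
$$\int f\Delta u\,dV=\frac1T\int f_0\,(R_Tu-u)\,dV\le\frac{C\log T}T.$$
Thus $c(\log T)^{1-n}\le CT^{-1}\log T$, which is false for large $T$. Applying this to $\pm\gamma$ proves the first assertion.

For $\gamma=\rho$ we obtain $\int|\tau|^2dV=\int k\,dV$. The right hand side is nonpositive by Ghys's theorem, so both sides vanish.
\end{proof}

\section{The structure of the leaves}

The foliation $\F$ is now holomorphic and Riemannian, and $\omega+\beta$ is a bundle-like metric. We recall a standard construction for such foliations \cite{Mol}.

Let $x\in X$, let $\widetilde\LL_x$ be the universal covering of its leaf, and let $D$ be a small holomorphic transverse ball centred at $x$, with coordinates $t$. Lifting the radii of $D$ tangentially to $H$, from every point of $\widetilde\LL_x$, we get a local diffeomorphism
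$$D\times\widetilde\LL_x\longrightarrow X.$$
It restricts to the universal covering of a leaf on each fibre $\{t\}\times\widetilde\LL_x$, and the pull-back of $\omega$ comes from $D$. The holonomy maps are holomorphic isometries, so the horizontal lifts of the coordinate fields are bounded with all their derivatives. Hence the pulled back metric is uniformly equivalent to the product metric, and has bounded derivatives. The size of $D$ and these bounds can be taken independent of $x$. We give $D\times\widetilde\LL_x$ the complex structure induced by $X$, and call it a {\it tube}.

Any two points of $X$ are joined by a chain of boundedly many tubes. So there is a constant $K$ with the following property.
\begin{enumerate}
\item[$(*)$] For all $x,y\in X$ there is a $K$-bi-Lipschitz orientation preserving homeomorphism $\widetilde\LL_y\to\widetilde\LL_x$ respecting the base points.
\end{enumerate}
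In particular all the $\widetilde\LL_x$ have the same conformal type. They are not spheres. If they were discs, the Poincar\'e metric of the leaves would be continuous on $X$, together with its leafwise derivatives \cite{Ca1}. This would give $\int k\,dV<0$, against Proposition \ref{holo}. So they are all isomorphic to $\C$.

\begin{lemma}\label{tube}
Every tube is biholomorphic over $D$ to $D\times\C$.
\end{lemma}

\begin{proof}
Choose two disjoint holomorphic sections in a foliated chart around $x$. Let $z(t,\cdot)$ be the uniformisation of the fibre over $t$ which sends them to $0$ and $1$. The Beltrami coefficients of the fibres depend smoothly on $t$ in $L^\infty$, with all their leafwise derivatives. By the theory of Ahlfors and Bers \cite{A-B}, the function $z$ is smooth, and their variational formula gives
$$|d_tz|\le C(1+|z|)\log(2+|z|).$$
Let $\delta$ be the norm of the leafwise differential of $z$ with respect to $\beta$. On a leafwise disc of fixed small radius, $z$ is univalent and omits $0$ or $1$. By Koebe's theorem,
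\begin{equation}\label{koebe}
\delta\le C(1+|z|).
\end{equation}

Write $\db z=\sum g_j\,d\bar t_j$. Since $\db^2=0$, the $g_j$ are holomorphic on the fibres. The horizontal $(0,1)$-lift of $\partial/\partial\bar t_j$ differs from the product lift by a bounded vertical vector. Hence $g_j=O(|z|\log|z|)$ at infinity, and $g_j$ is affine in $z$. It vanishes on the two holomorphic sections, so $g_j=0$.
\end{proof}

From now on a tube carries such coordinates $(t,z)$. Two of these systems, near fibres lying over the same leaf, are related by
\begin{equation}\label{change}
t'=t'(t),\qquad z'=a(t)z+a_0(t),
\end{equation}
with holomorphic coefficients.

\begin{proposition}\label{distortion}
There is a constant $C$ such that $\delta(y)\le C\delta(y')$ for any two points $y,y'$ in the same fibre of a tube.
\end{proposition}

\begin{proof}
For $s>0$, let $r_y(s)$ be the radius of the Euclidean disc centred at $y$ whose $\beta$-area is $s$. It is defined for all $s$, since the fibres have infinite area, and it tends to infinity with $s$. In a given fibre,
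\begin{equation}\label{centres}
|r_y(s)-r_{y'}(s)|\le|z(y)-z(y')|.
\end{equation}

We first show that
\begin{equation}\label{doubling}
r_x(2s)\le Cr_x(s)\qquad\text{for all }x\text{ and }s.
\end{equation}
A disc of radius $r$ and area $2K^2s$ contains at least $2K^4$ disjoint discs of radius $cr$. One of them has area at most $s/K^2$. Its centre $y$ satisfies
$$r_y(s/K^2)\ge cr,\qquad r_y(2K^2s)\le2r.$$
Send $y$ to $x$ by a map as in $(*)$. The images of the two discs around $y$ of areas $s/K^2$ and $2K^2s$ have area at most $s$ and at least $2s$, respectively. The map is a $K^2$-quasiconformal homeomorphism of $\C$, hence quasisymmetric with a distortion function depending only on $K$ \cite{AIM}. So the first image contains a disc of some radius $r'$ around $x$, and the second is contained in the disc of radius $Cr'$. This proves (\ref{doubling}).

The expression $\phi_s=\log(r_{\cdot}(s)/\delta)$ does not depend on the coordinate $z$, so it defines a function on $X$. Cover $X$ by the images of relatively compact open subsets of finitely many tubes. We claim that on each of these sets, uniformly for large $s$, the function $\phi_s$ is pluriharmonic up to a bounded error.

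View the tube as $D\times\widetilde\LL_x$, and choose $y\in\widetilde\LL_x$ on the boundary of the disc of area $s$ around $x$ in the central fibre. Put $\psi(t)=z(t,y)$. The identifications between fibres are uniformly bi-Lipschitz. Quasisymmetry, together with (\ref{centres}) and (\ref{doubling}), gives
$$\phi_s=\log|\psi(t)|+O(1)$$
on our relatively compact set, and $|\psi|\ge1$ for large $s$. The function $z$ is holomorphic, and the product lift of $\partial/\partial\bar t_j$ differs from a $(0,1)$-vector by a bounded vertical one. Hence $|\db\psi|\le C\delta(t,y)\le C|\psi|$, by (\ref{koebe}). So $\db\log\psi$ is bounded, and on a smaller ball $\log\psi$ differs from a holomorphic function by a bounded one. This proves the claim.

Apply Harnack's inequality to $\sup_X\phi_s-\phi_s$ along a chain of these open sets, slightly shrunk. We obtain $\osc_X\phi_s\le C$, independently of large $s$. Finally, by (\ref{centres}), $\phi_s(y')-\phi_s(y)$ tends to $\log(\delta(y)/\delta(y'))$ as $s\to\infty$.
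\end{proof}

By (\ref{change}), the frames $\partial_z$ and $dt_j$ define a parallel transport along the leaves on every tensor bundle built from $L$, $N$ and their conjugates. We call a section {\it basic} if its components in tubes depend only on $t$.

\begin{lemma}\label{metric}
The line bundle $L$ has a smooth basic Hermitian metric $h$.
\end{lemma}

\begin{proof}
By Proposition \ref{distortion}, the formula $h_0(t)=\sup_z|\partial_z|^2_\beta$ defines a measurable basic metric, comparable to $\beta$. To smooth it, take an even Schwartz function $\vartheta$ with $\vartheta(0)=1$, whose Fourier transform has small compact support. Let $Q=\vartheta(\sqrt{-\Delta_\omega})$, where $\Delta_\omega$ is the Laplacian of the K\"ahler metric $\omega$ on the transversals.

By finite propagation speed \cite{CGT}, $Q$ is well defined locally, has a smooth kernel supported near the diagonal, and commutes with local isometries. It fixes harmonic functions, and so it fixes the functions $\log|a|^2$ coming from (\ref{change}). Therefore $\log h=Q\log h_0$ defines the required metric.
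\end{proof}

\begin{remark}{\rm
A compact lamination by parabolic Riemann surfaces need not have a continuous conformal metric which is flat on the leaves \cite{Gh2}. Here it is the transverse complex structure, through Harnack's inequality, which provides one.}
\end{remark}

\section{The flat connection}

Let $\eta:TX\to L$ be the projection with kernel $H$. From now on we take $\beta=ih\,\eta\wedge\bar\eta$; the volume form $dV$ then does not depend on $H$. In a tube,
$$\eta=dz-W,\qquad W=\sum W_j(t,z)\,dt_j,$$
and the horizontal $(0,1)$-fields are $\bar V_l=\partial_{\bar t_l}+\overline W_l\,\partial_{\bar z}$. Under (\ref{change}), $W$ becomes $aW+z\,da+da_0$. Changing $H$ amounts to adding to $W$ a section of $E=N^*\otimes L$. The expressions
\begin{equation}\label{tensors}
\partial_{\bar z}W,\qquad\partial_zW+\partial\log h,\qquad\bar V_lW_j
\end{equation}
are components of the covariant differential of $\eta$ for the Chern connection of $h$. They are smooth tensors on $X$, and in particular they are bounded.

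\begin{proposition}\label{affine}
There is a smooth section $b$ of $E$ such that, in every tube, $W+b$ is a real affine function of $z$.
\end{proposition}

\begin{proof}
Fix a smooth radial probability density on the unit disc. Let $C_R$ be the leafwise convolution with this density, dilated to radius $R\ge1$ for the flat metric $h$. It fixes real affine functions of $z$. Hence, if $\nabla_\F$ denotes the leafwise derivative,
$$b_R=C_RW-W,\qquad q_R=R^2\,\nabla_\F^2\,C_RW$$
are smooth tensors on $X$. Put $s_R=(b_R,q_R)$ and $B_R=\sup|s_R|$. Since $W$ has bounded leafwise gradient,
\begin{equation}\label{easy}
|\nabla_\F s_R|\le C,\qquad|C_Ss_R|\le CR^2/S.
\end{equation}
For the second bound, note that $C_R$ and $C_S$ commute and that $\nabla_\F^2C_SW=O(1/S)$.

\smallskip
{\it Step 1: the $(0,1)$-part of the covariant derivative of $s_R$ is $O(1+B_R)$.} We use the Chern connections of $L$ and $N$. By (\ref{easy}), only the horizontal directions need to be considered.

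Given $x\in X$, use (\ref{change}) to choose a tube in which $x=(0,0)$, $h(0)=1$, $dh(0)=0$ and $W(0,0)=0$. Apply Taylor's formula to $C_RW$. On the disc $\{t=0,\ |z|\le R\}$ we get
$$W=P+Y,\qquad|Y|\le CB_R,$$
where $P$ is real linear in $z$ with bounded coefficients.

Let $\psi(z)$ be the convolution kernel of $C_R$, or of a component of $R^2\nabla^2_\F C_R$, at $t=0$. It is even and supported in $|z|\le R$, with $\|\psi\|_{L^1}+R\|d\psi\|_{L^1}\le C$. The $t$-derivative of the kernel vanishes at $t=0$, because $dh(0)=0$. At $x$ we have $\bar V_l=\partial_{\bar t_l}$. By the boundedness of (\ref{tensors}), the derivatives to be estimated are therefore
$$\int\psi\,\partial_{\bar t_l}W_j+O(1)=-\int\psi\,\overline W_l\,\partial_{\bar z}W_j+O(1).$$
The last integral equals
$$\int\psi\,\overline P_l\,\partial_{\bar z}P_j-\int\partial_{\bar z}(\psi\overline P_l)\,Y_j+\int\psi\,\overline Y_l\,\partial_{\bar z}W_j.$$
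The first term vanishes, its integrand being odd. The other two are $O(B_R)$.

\smallskip
{\it Step 2: $B_R$ is bounded.} Suppose that $B_R\to\infty$ along a sequence. By Step 1 and the $L^p$ estimates for $\db$, the sections $s_R/B_R$ are bounded in a H\"older norm. A subsequence converges uniformly to a section $s\ne0$. By the first part of (\ref{easy}), $s$ is basic, so $C_Ss=s$ for all $S$. By the second part, $C_Ss\to0$ as $S\to\infty$. This is a contradiction.

Consequently, along a sequence $R\to\infty$, the sections $b_R$ converge uniformly to a section $b$. It satisfies $\db b\in L^\infty$, and $C_Sb\to0$ uniformly as $S\to\infty$. Since $\nabla_\F^2(W+b_R)=q_R/R^2\to0$, the form $W'=W+b$ is real affine in $z$.

\smallskip
{\it Step 3: $b$ is smooth.} Let $\Pi$ be the orthogonal projection of $L^2(dV)$ onto basic sections. It preserves every Sobolev space $H^j$. Indeed, $\F$ lifts to a transversely parallelisable foliation on the bundle of pairs of unitary frames of $N$ and $L$. By Molino's theorem the closures of the lifted leaves are the fibres of a smooth fibration, and $\Pi$ is the average over these fibres \cite{Mol} \cite{A-K}. Since $C_S$ is symmetric and fixes basic sections, $\Pi b=\Pi C_Sb$. Thus $\Pi b=0$.

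The tensor $M=\partial_{\bar z}W'$ is basic, and $\partial_{\bar z}b$ is orthogonal to basic sections. So $M=\Pi(\partial_{\bar z}W)$ is smooth, and so is $\partial_{\bar z}b$. Next,
$$\partial_{\bar t_l}W'_j+\overline{W'_l}\,M_j=\bar V_lW_j+\bar V_lb_j+\bar b_lM_j.$$
The left hand side is affine in $z$ and the right hand side is bounded, so both are basic. Therefore
$$(1-\Pi)\bar Vb=-(1-\Pi)(\bar VW+\bar b\otimes M).$$

It remains to control $\Pi\bar Vb$. The formal adjoint of $\bar V$ sends a smooth basic section $s$ to the sum of a basic section and of $Js$. Here $J$ is a smooth bundle map, namely a contraction with $\partial_zW+\partial\log h$. Since $\Pi b=0$, we get $\Pi\bar Vb=\Pi(J^*b)$.

These formulae show that $b\in H^j$ implies $\db b\in H^j$, hence $b\in H^{j+1}$. So $b$ is smooth.
\end{proof}

Replace $\eta$ by $\eta-b$, and change $H$ and $\beta$ accordingly. In each tube we now have
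$$\eta=dz-Az-M\bar z-W^0,$$
where $A,M,W^0$ are smooth $(1,0)$-forms on $D$. Under (\ref{change}), $A$ becomes $A+da/a$ and $M$ becomes $(a/\bar a)M$. Hence
$$\nabla p=dp-Ap-M\bar p$$
defines a real linear connection on $L$.

\begin{proposition}\label{flat}
The connection $\nabla$ is flat, and $e=d^\nabla\eta$ is basic and has no $(0,2)$-part. The parallel sections of $\nabla$ are commuting holomorphic vector fields, Killing for $\omega+\beta$.
\end{proposition}

\begin{proof}
In a tube $\eta=\nabla z-W^0$. Thus $e=\nabla^2z-d^\nabla W^0$, where the curvature $\nabla^2$ is a $2$-form on $D$ with values in the real endomorphisms of $\C$. So $e$ is a combination of the $dt_j,d\bar t_l$, with coefficients affine in $z$. It is a smooth form on $X$, so these coefficients are bounded on each fibre. Hence $\nabla^2=0$ and $e=-d^\nabla W^0$. This form is basic, and it has no $(0,2)$-part because $A,M,W^0$ have type $(1,0)$.

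For the same reason a parallel section is a holomorphic function $p(t)$. Its flow $(t,z)\mapsto(t,z+sp(t))$ preserves $\omega$, $h$ and $\eta$. Any two such flows commute.
\end{proof}

If $p,p'$ is a positively oriented parallel frame, a direct computation gives
$$d\log\big(h\operatorname{Im}(\bar pp')\big)=d\log h+A+\bar A=:\kappa.$$
So $\kappa$ is a closed basic $1$-form on $X$, which is exact if and only if the holonomy of $\nabla$ preserves an area form. From $d\eta=e+A\wedge\eta+M\wedge\bar\eta$ we get
\begin{equation}\label{dbeta}
d\beta=\kappa\wedge\beta+ih\,(e\wedge\bar\eta-\eta\wedge\bar e).
\end{equation}
Basic forms of degree greater than $2n-2$ vanish. Hence, by Stokes' formula,
\begin{equation}\label{stokes}
\int(d\zeta+\kappa\wedge\zeta)\wedge\beta=0\qquad\text{for every basic $(2n-3)$-form }\zeta.
\end{equation}

We shall use the Fredholm alternative in $L^2(dV)$ for transverse operators of Laplace type acting on smooth basic sections, and the Hodge decomposition which follows from it \cite{ElK}. In our situation this reduces to ordinary elliptic theory. Lift the operator horizontally and add the leafwise Laplacian. The result is elliptic on $X$. It preserves basic sections, and so does its adjoint, since $\partial_zW=A$ is now basic. Thus it commutes with $\Pi$.

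\section{The Inoue case}

Write $\kappa=d\phi$ on the abelian covering defined by the periods of $\kappa$. For a basic function $f$, define ${\mathcal D}f$ by
$$dd^cf\wedge\omega^{n-2}=({\mathcal D}f)\,\omega^{n-1}.$$
By (\ref{stokes}), the adjoint of $\mathcal D$ is ${\mathcal D}^*g=e^{-\phi}{\mathcal D}(e^\phi g)$. The following lemma is a transverse version of Gauduchon's theorem \cite{Gau}. It holds whether or not $\kappa$ is exact.

\begin{lemma}\label{gauduchon}
The kernel of ${\mathcal D}^*$ is spanned by a positive basic function $g$. If $f$ is a real basic function such that $f\omega^{n-1}$ is exact on $X$ and $\int fg\,dV\ne0$, then $\omega^{n-1}$ is exact.
\end{lemma}

\begin{proof}
By the maximum principle, the range of $\mathcal D$ contains no positive function. The Hahn--Banach theorem and the Fredholm alternative give a nonzero $g\ge0$ in the kernel of ${\mathcal D}^*$. It is positive by the strong maximum principle. If $g'$ is another element of the kernel, then $g'/g$ satisfies a transverse elliptic equation with no term of order zero, so it is constant.

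For a suitable constant $a$, the function $1-af$ is orthogonal to $g$, hence equal to some ${\mathcal D}f'$. Then $\omega^{n-1}=af\omega^{n-1}+dd^cf'\wedge\omega^{n-2}$ is exact.
\end{proof}

\begin{proposition}\label{inoue}
Condition {\rm (I)} holds if and only if $\kappa$ is not exact. In that case $\omega^{n-1}$ is exact.
\end{proposition}

\begin{proof}
Suppose that $\kappa$ is not exact. The function $F=e^\phi g$ is positive and satisfies ${\mathcal D}F=0$. It is automorphic with a nontrivial character, so it is not constant. Thus (I) holds.

Now let $F$ be any function as in (I). The form $\db\log F$ descends to $X$, and
$$dd^c\log F\wedge\omega^{n-2}=-i\,\partial\log F\wedge\db\log F\wedge\omega^{n-2}=f\omega^{n-1},$$
with $f\le0$ and $f\not\equiv0$. The left hand side is the differential of a basic form on $X$. By Lemma \ref{gauduchon}, $\omega^{n-1}$ is exact. If $\kappa$ were exact, we could multiply $h$ by a positive basic function so that $\kappa=0$. Then (\ref{stokes}) would give $\int f\,dV=0$, a contradiction.
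\end{proof}

\section{The Hopf case}

It remains to consider the case where $\kappa$ is exact. We rescale $h$ so that $\kappa=0$. Then $g=1$ in Lemma \ref{gauduchon}. By (\ref{stokes}), formal adjoints on basic forms are given by the usual formulae of the K\"ahler metric $\omega$.

\begin{lemma}\label{euler}
The form $e$ is not the differential of a basic $L$-valued $1$-form.
\end{lemma}

\begin{proof}
The argument is a special case of Hodge theory with coefficients in a variation of Hodge structure \cite{Zuc}; we give the computation. Since $\kappa=0$, the Chern connection of $h$ is $D_h=d-A$. For an $L$-valued form $\alpha$ we have $d^\nabla\alpha=D_h\alpha-M\wedge\bar\alpha$. The complex linear part of the equation $\nabla^2=0$ is
$$D_h^2=-M\wedge\overline M.$$

Suppose that $e=d^\nabla\alpha$ with $\alpha$ basic. Write $\alpha=\alpha'+\xi$, of types $(1,0)$ and $(0,1)$. Since $e$ has no $(0,2)$-part, $\db\xi=0$. Adding $\nabla p$ to $\alpha$, for a basic section $p$, adds $\db p$ to $\xi$. We may therefore assume that $\db^*\xi=0$. Then $D_h\xi$ is a primitive $(1,1)$-form, while $\nu=M\wedge\bar\xi$ has type $(2,0)$.

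If $n=2$, both forms vanish for reasons of dimension. If $n\ge3$, apply (\ref{stokes}) to $h\,D_h\xi\wedge\bar\xi\wedge\omega^{n-3}$. This gives
$$\int h\,\big(D_h\xi\wedge\overline{D_h\xi}-\nu\wedge\bar\nu\big)\wedge\omega^{n-3}\wedge\beta=0.$$
By the Hodge--Riemann relations, the two terms contribute negative multiples of $|D_h\xi|^2$ and $|\nu|^2$. So $D_h\xi=\nu=0$ in this case too.

Thus $d^\nabla\xi=0$, and $\eta'=\eta-\alpha'$ is a $d^\nabla$-closed form of type $(1,0)$ which is the identity on $L$. By the computation of (\ref{dbeta}), $ih\,\eta'\wedge\overline{\eta'}$ is closed. Adding $\omega$ to it we get a K\"ahler form on $X$, a contradiction.
\end{proof}

\begin{proposition}\label{hopf}
If $\kappa$ is exact, then {\rm (H)} holds and $\omega^{n-1}$ is exact.
\end{proposition}

\begin{proof}
Condition (H) follows from Lemma \ref{euler}. Let $e_0\ne0$ be the harmonic representative of the basic cohomology class of $e$. Using the transverse Hodge operator and the metric $h$, we regard $*e_0$ as a closed basic $(2n-4)$-form with values in the real flat bundle dual to $(L,\nabla)$. Then
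$$e\wedge*e_0=d(\eta\wedge*e_0),\qquad\int e\wedge*e_0\wedge\beta=\int e_0\wedge*e_0\wedge\beta>0.$$
The form $e\wedge*e_0$ is basic of degree $2n-2$, so Lemma \ref{gauduchon} applies.
\end{proof}

We can now conclude the proof of Theorem \ref{main}. If $X$ has a K\"ahler form $\gamma$, then $\int\gamma\wedge\omega^{n-1}>0$, and $\omega^{n-1}$ is not exact. If $X$ is not K\"ahler, Propositions \ref{holo} and \ref{flat} and Section 3 give the stated structure. Propositions \ref{inoue} and \ref{hopf} give the alternative, according to whether $\kappa$ is exact, and show that $\omega^{n-1}$ is exact in both cases.

\begin{proof}[Proof of Corollary \ref{cor}]
The positive measure $S\wedge\omega^{n-1}$ has mass zero, since $\omega^{n-1}$ is exact. In particular $L$ lies in the kernel of every closed semipositive $(1,1)$-form. This proves (1). A K\"ahler current, or a taming symplectic form, would pair positively with $\omega^{n-1}$. This proves (2).

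The Chern forms of $(L,h)$ and $(N,\omega)$ are basic, so their products of degree $2n$ vanish. This proves (3).

For (4) we may assume that $X$ is simply connected. There is then a global parallel frame $p,p'$. The ratio $p'/p$ is a holomorphic function, hence a nonreal constant. So every complex multiple of $p$ is parallel, and is a Killing field. The closure of the complex flow of $p$ is a compact connected abelian group of holomorphic isometries.
\end{proof}

\begin{remark}{\rm
When $n=2$, the form $*e_0$ is a nonzero parallel section of the dual of $L$. The area form turns it into a nowhere vanishing holomorphic vector field, as one expects on a Hopf surface. For $n\ge3$ and infinite fundamental group, we have not determined whether the holonomy of $\nabla$ must be finite in case (H).}
\end{remark}

\begin{thebibliography}{CGT}
\bibitem[A-B]{A-B} L. Ahlfors, L. Bers, {\sl Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960), 385--404
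\bibitem[A-K]{A-K} J. A. \'Alvarez L\'opez, Yu. A. Kordyukov, {\sl Long time behavior of leafwise heat flow for Riemannian foliations}, Compositio Math. 125 (2001), 129--153
\bibitem[AIM]{AIM} K. Astala, T. Iwaniec, G. Martin, {\sl Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton Univ. Press (2009)
\bibitem[B-B]{B-B} E. Bedford, D. Burns, {\sl Holomorphic mapping of annuli in ${\mathbb C}^n$ and the associated extremal function}, Ann. Scuola Norm. Sup. Pisa 6 (1979), 381--414
\bibitem[Bla]{Bla} A. Blanchard, {\sl Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. 73 (1956), 157--202
\bibitem[Blo]{Blo} Z. B\l ocki, {\sl On uniform estimate in Calabi--Yau theorem}, Sci. China Ser. A 48 (2005), suppl., 244--247
\bibitem[Bru]{Bru} M. Brunella, {\sl A characterization of Inoue surfaces}, Comment. Math. Helv. 88 (2013), 859--874
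\bibitem[Ca1]{Ca1} A. Candel, {\sl Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 489--516
\bibitem[Ca2]{Ca2} A. Candel, {\sl The harmonic measures of Lucy Garnett}, Adv. Math. 176 (2003), 187--247
\bibitem[CGT]{CGT} J. Cheeger, M. Gromov, M. Taylor, {\sl Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53
\bibitem[Chi]{Chi} I. Chiose, {\sl The K\"ahler rank of compact complex manifolds}, J. Geom. Anal. 26 (2016), 603--615
\bibitem[C-T]{C-T} I. Chiose, M. Toma, {\sl On compact complex surfaces of K\"ahler rank one}, Amer. J. Math. 135 (2013), 851--860
\bibitem[ElK]{ElK} A. El Kacimi-Alaoui, {\sl Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. 73 (1990), 57--106
\bibitem[Gar]{Gar} L. Garnett, {\sl Foliations, the ergodic theorem and Brownian motion}, J. Funct. Anal. 51 (1983), 285--311
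\bibitem[Gau]{Gau} P. Gauduchon, {\sl Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris 285 (1977), 387--390
\bibitem[Gh1]{Gh1} \'E. Ghys, {\sl Gauss--Bonnet theorem for $2$-dimensional foliations}, J. Funct. Anal. 77 (1988), 51--59
\bibitem[Gh2]{Gh2} \'E. Ghys, {\sl Laminations par surfaces de Riemann}, Panor. Synth\`eses 8, Soc. Math. France (1999), 49--95
\bibitem[H-L]{H-L} R. Harvey, H. B. Lawson, {\sl An intrinsic characterization of K\"ahler manifolds}, Invent. Math. 74 (1983), 169--198
\bibitem[I-K]{I-K} H. Ishida, H. Kasuya, {\sl Transverse K\"ahler structures on central foliations of complex manifolds}, arXiv:1610.00847
\bibitem[Miy]{Miy} Y. Miyaoka, {\sl K\"ahler metrics on elliptic surfaces}, Proc. Japan Acad. 50 (1974), 533--536
\bibitem[Mol]{Mol} P. Molino, {\sl Riemannian foliations}, Progress in Math. 73, Birkh\"auser (1988)
\bibitem[O-T]{O-T} K. Oeljeklaus, M. Toma, {\sl Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier 55 (2005), 161--171
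\bibitem[OAI]{OAI} OpenAI, {\sl Global spherical shells on minimal surfaces of class VII}, preprint (2026), github.com/openai/math
\bibitem[Pop]{Pop} D. Popovici, {\sl Sufficient bigness criterion for differences of two nef classes}, Math. Ann. 364 (2016), 649--655
\bibitem[T-W]{T-W} V. Tosatti, B. Weinkove, {\sl The complex Monge--Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. 23 (2010), 1187--1195
\bibitem[VII]{VII} {\sl On classification of Class VII surfaces}, preprint (2026), arXiv:2612.13323
\bibitem[Zuc]{Zuc} S. Zucker, {\sl Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979), 415--476
\end{thebibliography}
\end{document}
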